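\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\il}{\textup{\textbf{IL}}}
\newcommand{\extil}[1]{\il\mathsf{#1}}
\newcommand{\ilm}{\extil{M}}
\newcommand{\ilp}{\extil{P}}
\newcommand{\ilpo}{\extil{PO}}
\newcommand{\illim}{\il^{\infty}}
\newcommand{\isig}{\mathsf{I}\Sigma_1}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\rf}{\mathsf{r}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{An Optimal Upper Bound for the Interpretability Logics of Sound Arithmetical Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The laws that govern interpretations over a theory depend on the theory. Essentially reflexive theories obey the logic $\ilm$ and finitely axiomatized theories obey $\ilp$. We ask which laws can hold over any sound arithmetical theory at all. To a theory $T$ we attach its limit logic, which consists of the principles valid in all sufficiently strong sound finite extensions of $T$.

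We prove a dichotomy. Either some sound finite extension of $T$ is essentially reflexive, and the limit logic is exactly $\ilm$, or the limit logic is contained in the decidable logic $\ilpo$. Here $\mathsf O$ is the principle $(A\rhd B)\wedge(B\rhd A)\to A\rhd A\wedge B$.

We then show that this bound cannot be lowered. The principle $\mathsf O$ belongs to neither $\ilm$ nor $\ilp$, but we construct a sound theory in which it is valid. No consistent finite extension of this theory has an Orey sentence.
\end{abstract}

\section{Introduction}

An interpretation translates one theory into another in such a way that theorems go to theorems. The interpretability logic $\il(T)$ collects the schematic laws that $T$ proves about interpretations between its finite extensions. Unlike provability logic, it is sensitive to the choice of $T$. Berarducci \cite{Ber} and Shavrukov \cite{Sha} showed that it is $\ilm$ for Peano Arithmetic. Visser \cite{Vis90} showed that it is $\ilp$ for sound finitely axiomatized theories that prove the totality of superexponentiation.

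Much of the later work has been about lower bounds that apply to every theory, that is, about the logic $\il(\mathrm{All})$ of all reasonable arithmetical theories. See Joosten and Visser \cite{JV}, the principle $\mathsf R$ of Goris and Joosten \cite{GJ11}, and its successors in \cite{GJ20,JMV}. In this paper we look for upper bounds that apply to every theory. Which principles are valid in \emph{some} sound theory? Are there any beyond those of $\ilm$ and $\ilp$?

A theory may owe a principle to its own weakness. This happens with Primitive Recursive Arithmetic, which has extra principles that rest on the low complexity of its axioms \cite{BJJ}. Such principles can be lost when a single true axiom is added. We shall disregard them and study the \emph{limit logic} $\illim(T)$ of the principles that hold in all sufficiently strong sound finite extensions of $T$. It contains $\il(\mathrm{All})$, and it contains $\mathsf M$ or $\mathsf P$ whenever $\il(T)$ does. The device of working above a true sentence is borrowed from Montalb\'an and Walsh \cite{MW}.

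Our main result, Theorem \ref{main}, says that for every sound $T$ either $\illim(T)=\ilm$ or $\illim(T)\subseteq\ilpo$, where
\[
\mathsf O:\qquad (A\rhd B)\wedge(B\rhd A)\to A\rhd A\wedge B .
\]
The first case occurs exactly when a sound finite extension of $T$ is essentially reflexive. In the second case $\ilpo$ is the least possible bound.

One might expect $\ilp$ in place of $\ilpo$. Recall that $\alpha$ is an \emph{Orey sentence} of $T$ if $T$ interprets both $T+\alpha$ and $T+\neg\alpha$. The Continuum Hypothesis is an Orey sentence of $\mathsf{ZFC}$, and the theories covered by the two classical completeness theorems have Orey sentences as well. The principle $\mathsf O$ forbids them. Still, we shall construct a sound theory in which $\mathsf O$ is valid. For formulas $A$ and $B$ of a restricted form, $\mathsf O$ is known as Zambella's principle, and in that form it is valid in Primitive Recursive Arithmetic \cite{BJJ}. Our theory needs no restriction on $A$ and $B$.

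Section \ref{modal} shows that $\ilpo$ is complete for finite trees with two kinds of edges. In Section \ref{dich} we embed these trees in arithmetic and obtain the dichotomy. The theory that validates $\mathsf O$ is built in Section \ref{sound}.

We leave open whether a single sound theory validates $\mathsf P$ and $\mathsf O$ together. So we prove that $\ilpo$ is the least upper bound in the second case, but not that it is attained.

\section{Preliminaries}

\subsection{Arithmetic}

A theory is \emph{reasonable} if it is formulated in the language of arithmetic, contains $\mathsf I\Delta_0+\Omega_1$ and has a polynomial time decidable set of axioms. By Craig's trick the last demand excludes no recursively enumerable theory. A theory is \emph{sound} if its axioms are true. Interpretations are the usual relative interpretations, and $\alpha^j$ is the translation of $\alpha$ under $j$.

We identify a finite theory with the conjunction of its axioms. In particular we regard $\isig$, which is finitely axiomatizable, as a true sentence. For a theory $U$ we write $\Con(U)$ for its consistency statement, and for a sentence $\alpha$ we write $\Con(\alpha)$ for $\Con(\isig+\alpha)$. We use freely that $\isig$ proves $\Sigma_1$-collection, the cut elimination theorem and $\Sigma_1$-completeness. Hence $\isig\vdash\Con(\pi)\to\pi$ for every $\Pi_1$-sentence $\pi$.

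A \emph{cut} is a formula $J(x)$ that provably defines a non-empty initial segment closed under successor. By $\Con^J(U)$ we mean that $J$ contains no proof of a contradiction in $U$. The following facts are classical; see \cite{HP,Vis91} and the papers cited in the statement.

\begin{lemma}\label{facts}
Let $U$ and $V$ be reasonable theories with $U\supseteq\isig$, and let $\alpha,\beta$ be sentences.
\begin{enumerate}
\item If $\isig+\alpha$ interprets $\isig+\beta$, then $\isig\vdash\Con(\alpha)\to\Con(\beta)$.
\item (Henkin construction) If $U\vdash\Con^J(V)$ for a cut $J$, then $U$ interprets $V$. This is verifiable in $\isig$.
\item (Orey \cite{Ore}) If $U$ proves the consistency of each finite subtheory of $V$, then $U$ interprets $V$.
\item (Pudl\'ak \cite{Pud}) If $\alpha\vdash\isig$, then there is a cut $J$ such that $\alpha$ proves that $J$ contains no cut-free proof of $\neg\alpha$.
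\end{enumerate}
\end{lemma}

\begin{definition}
A theory is \emph{essentially reflexive} if each of its finite extensions proves the consistency of each of its own finite subtheories. A sound theory $T$ is \emph{eventually essentially reflexive} if $T+\varphi$ is essentially reflexive for some true sentence $\varphi$.
\end{definition}

\subsection{Interpretability logics}

Modal formulas are built from propositional variables with the Boolean connectives and the binary modality $\rhd$. We read $\Box A$ as $\neg A\rhd\bot$ and $\Diamond A$ as $\neg\Box\neg A$. The modality $\rhd$ binds weaker than $\wedge$ and $\vee$, and stronger than $\to$.

\begin{definition}
The logic $\il$ has the rules Modus Ponens and Necessitation. Its axioms are those of the provability logic $\mathbf{GL}$ for $\Box$, together with the following schemata.
\begin{enumerate}
\item[$\mathsf{J1}$] $\Box(A\to B)\to A\rhd B$
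\item[$\mathsf{J2}$] $(A\rhd B)\wedge(B\rhd C)\to A\rhd C$
\item[$\mathsf{J3}$] $(A\rhd C)\wedge(B\rhd C)\to A\vee B\rhd C$
\item[$\mathsf{J4}$] $A\rhd B\to(\Diamond A\to\Diamond B)$
\item[$\mathsf{J5}$] $\Diamond A\rhd A$
\end{enumerate}
We name extensions of $\il$ by appending the names of further schemata, taken from this list.
\begin{enumerate}
\item[$\mathsf M$] $A\rhd B\to A\wedge\Box C\rhd B\wedge\Box C$
\item[$\mathsf P$] $A\rhd B\to\Box(A\rhd B)$
\item[$\mathsf O$] $(A\rhd B)\wedge(B\rhd A)\to A\rhd A\wedge B$
\end{enumerate}
\end{definition}

For sentences $\alpha$ and $\beta$, let $\alpha\rhd_T\beta$ be the formalization of ``$T+\alpha$ interprets $T+\beta$''. A \emph{realization} $*$ for $T$ sends variables to sentences, commutes with the connectives and sends $\rhd$ to $\rhd_T$. The logic $\il(T)$ is the set of all $A$ such that $T\vdash A^*$ for every $*$. It contains $\il$. If $T$ is a finitely axiomatized extension of $\isig$, it contains $\mathsf P$ \cite{Vis90}.

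We can also read $\rhd$ as $\Pi_1$-conservativity, so that $\alpha\rhd\beta$ says that $T+\alpha$ proves all $\Pi_1$-theorems of $T+\beta$.

\begin{theorem}[H\'ajek and Montagna \cite{HM}]\label{hm}
The logic of $\Pi_1$-conservativity of any sound reasonable theory containing $\isig$ is $\ilm$.
\end{theorem}

\subsection{The limit logic}

For any sentence $\lambda$ we have, provably,
\begin{equation}\label{rel}
\alpha\rhd_{T+\lambda}\beta\ \leftrightarrow\ \lambda\wedge\alpha\rhd_T\lambda\wedge\beta .
\end{equation}
It follows that each of $\mathsf M$, $\mathsf P$ and $\mathsf O$, if valid in $T$, is valid in all finite extensions of $T$.

\begin{definition}
Let $T$ be a sound reasonable theory. The \emph{limit logic} $\illim(T)$ is the set of all $A$ for which there is a true sentence $\varphi$ such that $A\in\il(T+\varphi+\psi)$ for every true sentence $\psi$.
\end{definition}

We can now state our main result.

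\begin{theorem}\label{main}
Let $T$ be a sound reasonable theory.
\begin{enumerate}
\item If $T$ is eventually essentially reflexive, then $\illim(T)=\ilm$.
\item If $T$ is not eventually essentially reflexive, then $\illim(T)\subseteq\ilpo$.
\end{enumerate}
Moreover, $\ilpo$ is the least logic that contains $\illim(T)$ for all $T$ of the second kind.
\end{theorem}

\section{Modal completeness of $\ilpo$}\label{modal}

\begin{definition}
A \emph{tree frame} is a finite rooted tree $(W,\preceq)$, with the root as least element, in which every edge is marked \emph{hard} or \emph{soft}. We write $xRy$ if $x\prec y$ and the path from $x$ to $y$ begins with a hard edge. A \emph{tree model} is a tree frame with a forcing relation that commutes with the connectives and satisfies
\[
x\Vdash A\rhd B\iff \forall y\,\big(xRy\Vdash A\ \Rightarrow\ \exists z\succeq y\ \ z\Vdash B\big).
\]
\end{definition}

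\begin{lemma}
$\ilpo$ is sound for tree models.
\end{lemma}

\begin{proof}
Note that $xRy\preceq z$ implies $xRz$. So we get a Veltman frame \cite{JoV} by taking for $S_x$ the restriction of $\preceq$ to the $R$-successors of $x$, and $\il$ is sound. If $xRx'$, then the $R$-successors of $x'$ are among those of $x$. This gives $\mathsf P$. For $\mathsf O$, let $x$ force $A\rhd B$ and $B\rhd A$, and let $xRy\Vdash A$. A maximal $z\succeq y$ with $z\Vdash A\vee B$ forces $A\wedge B$.
\end{proof}

\begin{lemma}\label{indep}
$\ilpo\nvdash\mathsf M$, and neither $\ilm$ nor $\ilp$ proves $\mathsf O$.
\end{lemma}

\begin{proof}
Take a path $w,x,y,z$ whose edges are hard, soft and hard, in that order. Let $p$ hold only at $x$ and $q$ only at $y$. Then $w$ forces $p\rhd q$ but not $p\wedge\Box\bot\rhd q\wedge\Box\bot$.

Next take the Veltman frame with a root $w$ and two leaves that are $S_w$-related in both directions. It validates $\mathsf M$ and $\mathsf P$. If $p$ holds at just one leaf, the instance of $\mathsf O$ for $p$ and $\neg p$ fails at $w$.
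\end{proof}

We turn to completeness. Below, $\Gamma$ and $\Delta$ are maximal $\ilpo$-consistent sets. We write $\Gamma<\Delta$ if $\Box D\in\Gamma$ implies $D,\Box D\in\Delta$. As in de Jongh and Veltman \cite{JoV}, $\Delta$ is a \emph{$C$-critical successor} of $\Gamma$ if $D\rhd C\in\Gamma$ implies $\neg D,\Box\neg D\in\Delta$. In that case $\Gamma<\Delta$ and $\neg C,\Box\neg C\in\Delta$.

\begin{lemma}\label{crit}\
\begin{enumerate}
\item If $A\rhd C\notin\Gamma$, then $\Gamma$ has a $C$-critical successor containing $A\wedge\Box\neg A$.
\item Let $\Delta$ be a $C$-critical successor of $\Gamma$. If $A\rhd B\in\Gamma$ and $A\wedge\neg B\in\Delta$, then $B\rhd C\vee(A\wedge\neg B)\notin\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first item is from \cite{JoV}. If there is no such successor, then by $\mathsf{J3}$ we can prove $A\wedge\Box\neg A\to D\vee\Diamond D$ for a single $D$ with $D\rhd C\in\Gamma$. Since $\il$ proves $A\rhd A\wedge\Box\neg A$ and $D\vee\Diamond D\rhd D$, we get $A\rhd C\in\Gamma$.

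For the second item, put $X:=C\vee(A\wedge\neg B)$ and $Y:=C\vee B$. From $A\rhd B\in\Gamma$ we get $X\rhd Y\in\Gamma$. If $B\rhd X\in\Gamma$, then $Y\rhd X\in\Gamma$, and $\mathsf O$ gives $X\rhd X\wedge Y\in\Gamma$. But $X\wedge Y$ is equivalent to $C$. So $A\wedge\neg B\rhd C\in\Gamma$, which contradicts $A\wedge\neg B\in\Delta$.
\end{proof}

\begin{theorem}\label{compl}
If $\ilpo\nvdash F$, then $F$ fails at the root of some tree model. Hence $\ilpo$ is decidable.
\end{theorem}

\begin{proof}
Let $\Phi$ be the set of subformulas of $F$ of the form $A\rhd B$. We grow a tree in which each node $x$ carries a set $\Gamma_x$. The set at the root contains $\neg F$. For any other node $x$, let $x^\circ$ be the node at which the last hard edge below $x$ starts. The node $x$ also carries a formula $C_x$ such that $\Gamma_x$ is a $C_x$-critical successor of $\Gamma_{x^\circ}$. The children of a node $x$ are as follows.
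\begin{itemize}
\item For each $A\rhd B\in\Phi\setminus\Gamma_x$ there is a hard child $y$ with $C_y:=B$ and $A\wedge\Box\neg A\in\Gamma_y$.
\item If $x$ is not the root, then for each $A\rhd B\in\Phi\cap\Gamma_{x^\circ}$ with $A\wedge\neg B\in\Gamma_x$ there is a soft child $y$ with $C_y:=C_x\vee(A\wedge\neg B)$ and $B\wedge\Box\neg B\in\Gamma_y$.
\end{itemize}
These children exist by Lemma \ref{crit}.

The tree is finite. Since $\neg C_y\in\Gamma_y$ for all $y$, a member of $\Phi$ is used at most once along a run of soft edges. To bound the number of hard edges on a branch, let $\mu(x)$ count the formulas $D$ that are the left or right side of a member of $\Phi$ and satisfy $\Box\neg D\in\Gamma_x$. For $x$ other than the root, $\Gamma_{x^\circ}<\Gamma_x$, and $\Gamma_x$ contains $D\wedge\Box\neg D$ for some such $D$. So $\mu(x^\circ)<\mu(x)$.

If $xRy$, then $x=y^\circ$ or $xRy^\circ$. By induction, $xRy$ implies $\Gamma_x<\Gamma_y$. Put $x\Vdash p$ iff $p\in\Gamma_x$. We show that forcing agrees with membership for all subformulas of $F$. Only the case of $A\rhd B$ needs an argument.

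Suppose $A\rhd B\in\Gamma_x$ and $xRy$ with $A\in\Gamma_y$. By $\mathsf P$ we have $A\rhd B\in\Gamma_{y^\circ}$. So $B$ belongs to $\Gamma_y$ or to the set at a soft child of $y$.

Suppose $A\rhd B\notin\Gamma_x$, and let $y$ be the corresponding hard child. If $y'$ is reached from $y$ by zero or more soft edges, then $B$ is a disjunct of $C_{y'}$, so $\neg B,\Box\neg B\in\Gamma_{y'}$. Every $z\succeq y$ is such a $y'$ or an $R$-successor of one. Thus $A\in\Gamma_y$, while $B\notin\Gamma_z$ for all $z\succeq y$.

Decidability follows because both the theorems and the finite countermodels can be enumerated.
\end{proof}

\section{The dichotomy}\label{dich}

\subsection{Eventually essentially reflexive theories}

The first half of the dichotomy is a consequence of known results.

\begin{theorem}\label{caseM}
If $T$ is sound and eventually essentially reflexive, then $\illim(T)=\ilm$.
\end{theorem}

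\begin{proof}
Choose a true $\varphi$ that implies $\isig$ and makes $U:=T+\varphi$ essentially reflexive. We recall why $U+\alpha$ interprets $U+\beta$ if and only if it proves all $\Pi_1$-theorems of $U+\beta$.

Suppose that there is an interpretation and that $U+\beta\vdash\pi$, with $\pi\in\Pi_1$. Then $\pi$ follows from a finite part $\beta_0$ of $U+\beta$, which is interpretable in a finite part $\alpha_0$ of $U+\alpha$. We may assume that both parts contain $\isig$. In $\isig$, the sentence $\Con(\alpha_0)$ implies $\Con(\beta_0)$ and hence $\pi$. So $U+\alpha\vdash\pi$. Conversely, if $U+\alpha$ proves the $\Pi_1$-theorems of $U+\beta$, it proves the consistency of every finite part of $U+\beta$. Lemma \ref{facts}(3) then gives an interpretation.

Let $\varphi'$ be the true sentence which states this equivalence for all $\alpha$ and $\beta$. For any true $\psi$, the theory $U+\varphi'+\psi$ proves that the two readings of $\rhd$ agree on its finite extensions. By Theorem \ref{hm} its interpretability logic is $\ilm$.
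\end{proof}

\subsection{The remaining theories}

For the rest of this section, $T$ is sound and not eventually essentially reflexive. The only use of this assumption is that it allows a $\Sigma_1$-fact to be invisible on a cut.

\begin{lemma}\label{hide}
For every true $\varphi$ there are a sentence $\chi$, a $\Sigma_1$-sentence $\varepsilon$ and a cut $J$ such that $T+\chi$ is consistent and $\chi$ proves $\varphi$, $\isig$ and ``$\varepsilon$ has a witness, but none in $J$''.
\end{lemma}

\begin{proof}
The theory $T+\varphi+\isig$ is not essentially reflexive. So one of its finite extensions proves a sentence $\alpha$ without proving $\Con(\alpha)$. We may assume that $\alpha\vdash\isig$. Put $\chi:=\varphi\wedge\alpha\wedge\neg\Con(\alpha)$. Let $\varepsilon$ say that $\neg\alpha$ has a cut-free proof, and take $J$ from Lemma \ref{facts}(4).
\end{proof}

Fix a true sentence $\varphi$ and put $U:=T+\varphi+\isig$. In the arithmetical formulas of this section, $\Box$ and $\rhd$ refer to $U$. Fix a tree model with root $1$, and add a new root $0$ that is joined to $1$ by a hard edge. Thus $0Rk$ for all $k\neq0$.

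Working from the leaves to the root, we choose $\chi_i$, $\varepsilon_i$ and $J_i$ for each node $i\neq0$. We get them by applying Lemma \ref{hide} to the true sentence
\[
\varphi\wedge\bigwedge_{k\succ i}\Con(U+\chi_k).
\]

Next we define a primitive recursive function $h$ in the manner of Solovay \cite{Sol}. By the recursion theorem, the definition may refer to the sentences
\[
\eta_k:=\exists t\ h(t)=k,\qquad \sigma_k:=\exists t\ k\preceq h(t),\qquad \ell_k:=\chi_k\wedge\eta_k\qquad(k\neq0).
\]
We also put $\ell_0:=\forall t\ h(t)=0$.

\begin{definition}
A node $k\neq0$ is \emph{called} at stage $t$ if some number $\leq t$ codes one of the following:
\begin{itemize}
\item a $U$-proof of $\neg\ell_k$;
\item an interpretation of the finite theory $\isig+\neg\sigma_k$ in $U+\ell_k$, together with the proofs that verify it.
\end{itemize}
The node $k$ is \emph{open} at stage $t$ if $h(t)\prec k$, and either $h(t)Rk$ or $\varepsilon_{h(t)}$ has no witness $\leq t$.

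We put $h(0):=0$. If some node is both open and called at stage $t$, then $h(t+1)$ is the first such node in a fixed list. Otherwise $h(t+1):=h(t)$.
\end{definition}

So $h$ only climbs. It can leave a node $i$ through a hard edge at any time, but through a soft edge only as long as $\varepsilon_i$ has not been witnessed.

\begin{lemma}\label{solovay}
The following are provable in $U$.
\begin{enumerate}
\item $\eta_k\to\Box\neg\ell_k\wedge\Box\neg\chi_k$, for $k\neq0$.
\item $\ell_i$ implies that $h$ reaches $i$ and stays there.
\item $\ell_i\to\Diamond\ell_j\wedge\neg(\ell_j\rhd\neg\sigma_j)$, if $iRj$.
\item $\ell_i\to\Box\neg\ell_j$, if $i\neq0$ and not $iRj$.
\item $\ell_i\rhd\ell_j$, if $i\neq0$ and $i\preceq j$.
\end{enumerate}
Moreover, $\ell_0$ is true.
\end{lemma}

\begin{proof}
We reason in $U$.

(1) Suppose $\eta_k$. Then $k$ has been called. Also $\sigma_k$ holds, so $\isig+\neg\sigma_k$ is inconsistent by $\Sigma_1$-completeness. Either kind of call therefore yields $\Box\neg\ell_k$. As $\Box\eta_k$, we also have $\Box\neg\chi_k$.

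(2) This is clear for $i=0$. For $i\neq0$ and $k\succ i$, the sentence $\chi_i$ implies $\Diamond\chi_k$, and hence $\neg\eta_k$ by (1).

(3) Suppose $\ell_i$. At all late stages $j$ is open and $h$ does not move. So $j$ is never called.

(4) Suppose $\ell_i$. For $j=i$ use (1). If $i\not\preceq j$, then $\ell_j$ provably contradicts $\eta_i$ by (2), and we have $\Box\eta_i$. It remains to consider a path from $i$ to $j$ that begins with a soft edge. Since $\chi_i$ implies $\varepsilon_i$, there is a stage $t$ at which $h(t)=i$ and $\varepsilon_i$ has a witness $\leq t$. This $\Sigma_1$-fact is provable. It implies that all later values of $h$ are $i$ or $R$-successors of $i$. Hence $\Box\neg\eta_j$.

(5) Let $i\prec j$. By Lemma \ref{facts}(2) it suffices to derive $\Con^{J_i}(U+\ell_j)$ from $\ell_i$. So suppose $\ell_i$. We claim that $j$ is open at every stage $t\in J_i$. By (2) we have $h(t)\preceq i$. If $h(t)=i$, the claim holds because $\varepsilon_i$ has no witness in $J_i$. If $h(t)=i'\prec i$, then at some stage $t'\geq t$ the function leaves $i'$ for an open node $k\preceq i$. Either $i'Rk$, and then $i'Rj$, or $\varepsilon_{i'}$ has no witness $\leq t'$. In both cases $j$ is open at stage $t$.

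Now if $p\in J_i$ were a proof of $\neg\ell_j$, then $j$ would be open and called at each of the stages $p,p+1,\dots,p+n$, where $n$ is the number of nodes. The function would move at all these stages, which is impossible.

Finally, $U$ is sound and each $U+\chi_k$ is consistent. By (1), no $\eta_k$ is true. So $\ell_0$ is true.
\end{proof}

Let $\lambda$ be the disjunction of all $\ell_i$, including $\ell_0$. It is a true sentence. Let $*$ be the realization for $U+\lambda$ given by $p^*:=\bigvee\{\ell_i\mid i\neq0,\ i\Vdash p\}$.

\begin{lemma}\label{truth}
Let $i\neq0$. If $i\Vdash A$, then $U\vdash\ell_i\to A^*$. If $i\nVdash A$, then $U\vdash\ell_i\to\neg A^*$.
\end{lemma}

\begin{proof}
We use induction on the formula. By Lemma \ref{solovay}(2) the $\ell_i$ exclude each other, which settles the case of variables. The connectives are trivial. By \eqref{rel}, the sentence $(A\rhd B)^*$ is equivalent to $\lambda\wedge A^*\rhd\lambda\wedge B^*$.

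Suppose $i\Vdash A\rhd B$, and reason in $U+\ell_i$. By Lemma \ref{solovay}(4) and the induction hypothesis,
\[
\Box\Big(\lambda\wedge A^*\to\bigvee\{\ell_j\mid iRj\Vdash A\}\Big).
\]
For each such $j$ there is a $k\succeq j$ with $k\Vdash B$. Then $\ell_j\rhd\ell_k$ by Lemma \ref{solovay}(5), and $\Box(\ell_k\to\lambda\wedge B^*)$. Now $\mathsf{J1}$--$\mathsf{J3}$ give $(A\rhd B)^*$.

Suppose $i\nVdash A\rhd B$. Choose $j$ with $iRj\Vdash A$ such that no $k\succeq j$ forces $B$. Then $U\vdash\ell_j\to\lambda\wedge A^*$. Also, $\lambda\wedge B^*$ provably implies the disjunction of the $\ell_k$ with $j\not\preceq k$, and hence it implies $\neg\sigma_j$. So $(A\rhd B)^*$ implies $\ell_j\rhd\neg\sigma_j$. By Lemma \ref{solovay}(3), this is refuted by $\ell_i$.
\end{proof}

\begin{theorem}\label{caseP}
If $T$ is sound and not eventually essentially reflexive, then $\illim(T)\subseteq\ilpo$.
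\end{theorem}

\begin{proof}
Suppose $\ilpo\nvdash F$, and let $\varphi$ be any true sentence. Carry out the construction for a tree model with $1\nVdash F$, as given by Theorem \ref{compl}. Since $\ell_0$ is true and $0R1$, the theory $U+\ell_1$ is consistent by Lemma \ref{solovay}(3). It proves $\lambda$ and $\neg F^*$. So $F\notin\il(T+\varphi+\psi)$ for the true sentence $\psi:=\isig\wedge\lambda$.
\end{proof}

As a consequence, Montagna's principle $\mathsf M$ determines both the kind of theory and the whole limit logic.

\begin{corollary}
For a sound reasonable theory $T$ the following are equivalent.
\begin{enumerate}
\item $T$ is eventually essentially reflexive.
\item $\illim(T)=\ilm$.
\item All instances of $\mathsf M$ are in $\illim(T)$.
\end{enumerate}
In particular, no sound reasonable theory validates $\mathsf M$ together with $\mathsf P$, or together with $\mathsf O$.
\end{corollary}

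\begin{proof}
Combine Theorems \ref{caseM} and \ref{caseP} with Lemma \ref{indep} and the well-known fact that $\ilm\nvdash\mathsf P$.
\end{proof}

\section{A sound theory that validates $\mathsf O$}\label{sound}

Let us recall where mutual interpretability of incompatible sentences comes from. In an essentially reflexive theory, Orey's theorem produces it. In a finitely axiomatized theory, a Rosser sentence and its negation are provably equiconsistent, and the interpretations are obtained from this. Our theory will break all such symmetries. We give each complete extension its own real number as a weight, and we add axioms whose consistency strength grows with that weight.

\subsection{A dense scale of reflection principles}

Let $\RFN(U)$ be the sentence ``every $\Sigma_1$-sentence provable in $U$ is true''. The next lemma is a variation on the slow reflection principles with which Pakhomov and Walsh \cite{PW} obtain descending sequences. These in turn go back to slow consistency \cite{FRW}.

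\begin{lemma}\label{scale}
There is a primitive recursive family of true sentences $\rf_q$, indexed by the rationals $q\geq0$, with the following properties.
\begin{enumerate}
\item $\isig$ proves that $\isig+\rf_q\vdash\rf_p$ for all $p\leq q$.
\item If $p<q$, then $\isig+\rf_q\vdash\RFN(\isig+\rf_p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F_0:=\isig$ and $F_{k+1}:=F_k+\RFN(F_k)$, and let $Y$ be the sound theory $\isig+\forall k\,\RFN(F_k)$. Let $c(x)$ say that every $\Sigma_1$-sentence with a $Y$-proof $\leq x$ is true. By collection, $c$ is a $\Sigma_1$-formula. It is downward closed, and $\isig\vdash c(m)$ for each number $m$. We define
\[
\rf_q:=\forall x\,\big(c(x)\to\RFN(F_{\lfloor qx\rfloor})\big).
\]
These sentences are provable in $Y$, and (1) is clear.

For (2), fix a number $m$ with $(q-p)m\geq1$. Reason in $\isig+\rf_q$, and let $\sigma$ be a $\Sigma_1$-theorem of $\isig+\rf_p$. If $c$ holds everywhere, then $\sigma$ is true because $Y$ proves it. Otherwise, $\Sigma_1$-induction gives an $x\geq m$ with $c(x)$ and $\neg c(x+1)$. The theory $F_{\lfloor px\rfloor+1}$ proves $\neg c(x+1)\to\rf_p$, so it proves $c(x+1)\vee\sigma$. We have $\lfloor px\rfloor+1\leq\lfloor qx\rfloor$ and $\RFN(F_{\lfloor qx\rfloor})$. Hence this disjunction is true, and so is $\sigma$.
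\end{proof}

\subsection{The theory}

Let $\zeta_0,\zeta_1,\dots$ be a primitive recursive list of all sentences. An \emph{atom of level $n$} is a conjunction $\pm\zeta_0\wedge\dots\wedge\pm\zeta_{n-1}$. Its \emph{extensions} are the atoms that begin with it. The \emph{weight} $w(a)$ of an atom $a$ is the sum of $3^{-i}$ over those $i$ for which the sign is $+$.

Distinct atoms of the same level are \emph{separated}: there are rationals $p<q$ such that all extensions of one have weight $\leq p$ and all extensions of the other have weight $\geq q$. Indeed, let $i$ be the first place where they differ, and let $s$ be the weight of their common initial part. Then we can take $p=s+3^{-i}/2$ and $q=s+3^{-i}$.

\begin{definition}
We define finite theories $Z_n$, starting from $Z_0:=\isig$. For each atom $a$ of level $n$, let $\pi_a$ be the $\Pi_1$-sentence
\[
\Con\big(\rf_{w(a)}\wedge\Con(Z_n\wedge a)\big).
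\]
By the fixed point lemma, let $\theta_a$ be equivalent in $\isig$ to the statement
\begin{center}
below every counterexample to $\pi_a$ there is a cut-free proof of $\neg(Z_n\wedge a\wedge\theta_a)$.
\end{center}
We put $Z_{n+1}:=Z_n+\{a\to\theta_a\mid a\text{ of level }n\}$ and $Z:=\bigcup_nZ_n$.
\end{definition}

The $\theta_a$ are Rosser-style sentences of the kind used for partial conservativity by Guaspari \cite{Gua} and Lindstr\"om \cite{Lin}. The construction is primitive recursive, and we read $\Con(Z+\alpha)$ as $\forall m\,\Con(Z_m\wedge\alpha)$. The next lemma bounds the strength of the new axioms from below and from above.

\begin{lemma}\label{bounds}\
\begin{enumerate}
\item $Z$ is sound.
\item Let all extensions of the atom $b$ have weight $\geq q$, and let $\delta$ be a sentence. For all large $m$, the theory $Z_{m+1}+b+\delta$ interprets $\isig+\rf_q+\Con(Z_m\wedge b\wedge\delta)$.
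\item Let all extensions of the atom $a$ of level $n$ have weight $\leq p$, and let $p<q$. Then $\isig+\rf_q\vdash\Con(Z_n\wedge a)\to\Con(Z+a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $Z_n$ and $a$ are true, then so is $\pi_a$, and therefore so is $\theta_a$.

(2) Let $m$ exceed the level of $b$ and the index of $\delta$ in our list. Then $b\wedge\delta$ is equivalent to a disjunction of atoms $a$ of level $m$ that extend $b$. By $\mathsf{J3}$ it suffices to treat one such $a$. By Lemma \ref{facts}(4), the sentence $Z_m\wedge a\wedge\theta_a$ proves that a certain cut $J$ contains no cut-free proof of its own negation. In view of $\theta_a$, it proves that $J$ contains no counterexample to $\pi_a$. By Lemma \ref{facts}(2), the theory $Z_{m+1}+a$ interprets $\isig+\rf_{w(a)}+\Con(Z_m\wedge a)$. This theory proves $\rf_q$ and $\Con(Z_m\wedge b\wedge\delta)$.

(3) Reason in $\isig+\rf_q$. We prove $\Con(Z_m\wedge a)$ for all $m\geq n$ by $\Pi_1$-induction. Suppose that it holds for $m$. Then $\Con(Z_m\wedge a')$ holds for some extension $a'$ of $a$ of level $m$. Lemma \ref{scale}(2) gives $\RFN(\isig+\rf_p)$. So $\rf_p$ is consistent with the true $\Pi_1$-sentence $\Con(Z_m\wedge a')$. Since $w(a')\leq p$, we obtain $\pi_{a'}$.

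Suppose that $Z_m\wedge a'\wedge\theta_{a'}$ were inconsistent. Its negation would have a cut-free proof $y$, and there is no counterexample to $\pi_{a'}$ that is $\leq y$. Both facts would be provable in $\isig$, and together they imply $\theta_{a'}$. So $Z_m\wedge a'$ would be inconsistent, which it is not. Finally, $Z_m\wedge a'\wedge\theta_{a'}$ implies $Z_{m+1}\wedge a$, because the atoms of level $m$ exclude each other.
\end{proof}

\subsection{Arithmetical soundness of $\mathsf O$}

For a sentence $\alpha$ we put
\[
\Theta(\alpha):=\isig+\{\Con(Z_m\wedge\alpha)\mid m\in\omega\}.
\]
By Lemma \ref{facts}(1) and compactness, if $Z+\alpha$ interprets $Z+\beta$, then $\Theta(\alpha)\vdash\Theta(\beta)$. The following lemma is the heart of the proof. It says that two incompatible sentences cannot have the same consistency strength without that strength being much larger than expected.

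\begin{lemma}\label{key}
Let $(\alpha_k)$ and $(\beta_k)$ be sequences of sentences in which each term implies the previous one, and let $\alpha_0\wedge\beta_0$ be contradictory. Let $\sigma$ be a $\Sigma_1$-sentence, and put $\gamma:=\Con(Z+(\alpha_0\vee\beta_0))$. If $\sigma+\bigcup_k\Theta(\alpha_k)$ and $\sigma+\bigcup_k\Theta(\beta_k)$ axiomatize the same theory $\Theta$, then $\Theta\vdash\Con(\gamma)$.
\end{lemma}

\begin{proof}
Suppose not. Extend $\{\sigma,\neg\Con(\gamma)\}$ to a maximal set $\Sigma$ of $\Sigma_1$-sentences that is consistent with $\Theta$, and let $N$ be a model of $\Theta+\Sigma$. By maximality, every $\Pi_1$-sentence true in $N$ is provable in $\Theta+\Sigma$.

Choose $n$ such that $\alpha_0$ and $\beta_0$ are among $\zeta_0,\dots,\zeta_{n-1}$. There are only finitely many atoms of level $n$. So there are two of them, $a$ and $b$, such that for all $m$ and $k$
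\[
N\models\Con(Z_m\wedge a\wedge\alpha_k)\quad\text{and}\quad N\models\Con(Z_m\wedge b\wedge\beta_k).
\]
Then $a$ implies $\alpha_0$ and $b$ implies $\beta_0$, and the two atoms are distinct. By symmetry we may assume that, for some $p<q$, the extensions of $a$ have weight $\leq p$ and those of $b$ have weight $\geq q$.

The $\Pi_1$-sentence $\Con(Z_n\wedge a)$ is true in $N$, so it is provable in $\Theta+\Sigma$. We use the second axiomatization of $\Theta$. It gives a $k$ and a finite conjunction $\tau$ of members of $\Sigma$ such that, for all large $m$,
\begin{equation}\label{max}
\isig+\tau+\Con(Z_m\wedge\beta_k)\vdash\Con(Z_n\wedge a).
\end{equation}
Now $N\models\Con(Z_{m+1}\wedge b\wedge\beta_k)$. For large $m$, Lemmas \ref{bounds}(2) and \ref{facts}(1) give
\[
N\models\Con\big(\rf_q\wedge\Con(Z_m\wedge\beta_k)\big).
\]
As $\tau$ is true in $N$, it is provable in the sense of $N$. So \eqref{max} yields
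\[
N\models\Con\big(\rf_q\wedge\Con(Z_n\wedge a)\big).
\]
By Lemma \ref{bounds}(3), the sentence inside implies $\Con(Z+a)$, and hence $\gamma$. Thus $N\models\Con(\gamma)$, which contradicts the choice of $\Sigma$.
\end{proof}

\begin{theorem}\label{zed}
If $Z+\alpha$ and $Z+\beta$ interpret each other, then they interpret $Z+(\alpha\wedge\beta)$.
\end{theorem}

\begin{proof}
In this proof $\rhd$ stands for actual interpretability over $Z$. Put
\[
\alpha_0:=\alpha\wedge\neg\beta,\qquad\beta_0:=\beta\wedge\neg\alpha,\qquad\gamma:=\Con(Z+(\alpha_0\vee\beta_0)).
\]
The theories $\Theta(\alpha)$ and $\Theta(\beta)$ are equivalent. For each $m$, the sentence $\gamma$ implies $\Con(Z_m\wedge\alpha)\vee\Con(Z_m\wedge\beta)$. It follows that
\begin{equation}\label{gam}
\isig+\gamma\vdash\Theta(\alpha).
\end{equation}

We first show that
\begin{equation}\label{loc}
\Theta(\alpha)\vdash\Theta(\alpha\wedge\beta).
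\end{equation}
Fix $n$ and put $\sigma:=\neg\Con(Z_n\wedge\alpha\wedge\beta)$. In the presence of $\sigma$, the theory $\Theta(\alpha)$ is equivalent to $\Theta(\alpha_0)$, and $\Theta(\beta)$ is equivalent to $\Theta(\beta_0)$. So Lemma \ref{key} applies to the constant sequences $\alpha_0$ and $\beta_0$. It gives $\Theta(\alpha)+\sigma\vdash\Con(\gamma)$, and by $\Sigma_1$-completeness
\[
\Theta(\alpha)+\sigma\vdash\Con(\gamma\wedge\sigma).
\]
By \eqref{gam}, the theory $\isig+\gamma+\sigma$ then proves its own consistency. By the second incompleteness theorem it is inconsistent, and $\isig$ proves this. Hence $\Theta(\alpha)+\sigma$ is inconsistent, which establishes \eqref{loc}.

Next we construct a single interpretation. Let $j$ witness $\alpha\rhd\beta$ and let $j'$ witness $\beta\rhd\alpha$. Define
\[
\alpha_{k+1}:=\alpha_k\wedge\beta_k^{\,j},\qquad\beta_{k+1}:=\beta_k\wedge\alpha_k^{\,j'}.
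\]
Then $\alpha_{k+1}\rhd\beta_k$ and $\beta_{k+1}\rhd\alpha_k$. So $\bigcup_k\Theta(\alpha_k)$ and $\bigcup_k\Theta(\beta_k)$ are equivalent. By Lemma \ref{key}, with $\sigma$ trivial, they prove $\Con(\gamma)$ and therefore $\gamma$. Hence there is a $k$ such that, for all large $m$,
\[
\isig+\Con(Z_m\wedge\alpha_k)\vdash\gamma.
\]
By Lemma \ref{bounds}(2), applied to the atom of level $0$, the theory $Z+\alpha_k$ interprets $\isig+\gamma$. By \eqref{gam} and \eqref{loc}, the latter proves the consistency of every finite part of $Z+(\alpha\wedge\beta)$. So Lemma \ref{facts}(3) gives $\alpha_k\rhd\alpha\wedge\beta$.

It remains to show, for every $i$, that
\[
\alpha\wedge\neg\alpha_i\rhd\alpha\wedge\beta\qquad\text{and}\qquad\beta\wedge\neg\beta_i\rhd\alpha\wedge\beta.
\]
For $i=0$ both left sides are equivalent to $\alpha\wedge\beta$. For the induction step, $\alpha\wedge\neg\alpha_{i+1}$ implies that $\alpha\wedge\neg\alpha_i$ or $\alpha\wedge\neg\beta_i^{\,j}$ holds, and the second of these interprets $\beta\wedge\neg\beta_i$ by means of $j$. The other half is symmetric. Taking $i=k$, we conclude $\alpha\rhd\alpha\wedge\beta$ by $\mathsf{J3}$.
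\end{proof}

\begin{corollary}
No consistent finite extension of the sound theory $Z$ has an Orey sentence.
\end{corollary}

\begin{proof}
If $\alpha$ is an Orey sentence of $Z+\delta$, then $Z+\delta+\alpha$ and $Z+\delta+\neg\alpha$ interpret each other. By Theorem \ref{zed} they interpret a contradiction, and hence so does $Z+\delta$.
\end{proof}

\begin{theorem}[Soundness of $\mathsf O$]\label{soundO}
There is a sound reasonable theory all of whose finite extensions validate $\mathsf O$.
\end{theorem}

\begin{proof}
Fix a polynomial time axiomatization of $Z$. Let $\omega_{\mathsf O}$ be the sentence
\[
\forall\alpha,\beta\ \big((\alpha\rhd_Z\beta)\wedge(\beta\rhd_Z\alpha)\to\alpha\rhd_Z\alpha\wedge\beta\big).
\]
It is true by Theorem \ref{zed}. By \eqref{rel}, every finite extension of $Z+\omega_{\mathsf O}$ proves all realizations of $\mathsf O$ for its own interpretability predicate.
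\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two cases are Theorems \ref{caseM} and \ref{caseP}. The logic $\illim(\isig)$ contains $\mathsf P$, and $\illim(Z)$ contains $\mathsf O$ by the proof of Theorem \ref{soundO}. As $\ilm$ proves neither principle, both theories are of the second kind. So any logic that contains the limit logics of all theories of the second kind contains $\ilpo$.
\end{proof}

\end{document}
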